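\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Bd}{\mathrm{Bd}}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\FX}{\mathcal{F}_1(X)}
\newcommand{\NBX}{\mathcal{NB}(\mathcal{F}_1(X))}

\begin{document}
\title{Nonblockers, the property of Kelley and the simple closed curve:
a short proof\footnote{2020 {\it Mathematics Subject Classification.}
54B20, 54F15.\hfill\break {\it Key words and phrases.} Nonblocker,
hyperspace, property of Kelley, terminal continuum, simple closed curve.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Camargo and Ferreira proved that a hereditarily decomposable continuum $X$
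with the property of Kelley is a simple closed curve exactly when its
hyperspace of nonblockers $\NBX$ is a continuum. We give a shorter and more
elementary proof. Apart from basic facts on the Hausdorff metric, it uses only
the Baire category theorem, boundary bumping, and Moore's characterization of
the circle by separating pairs of points.
\end{abstract}

\section{Introduction}

A nonempty closed proper subset $A$ of a continuum $X$ is called a
\textit{nonblocker} if, for each point $x$ outside $A$, the subcontinua that
contain $x$ and miss $A$ have dense union. The nonblockers, with the Hausdorff
metric, form the hyperspace $\NBX$.

The study of these sets began with Illanes and Krupski \cite{IK}. Escobedo,
L\'opez and Villanueva \cite{ELV} showed that, among locally connected
continua, only the simple closed curve has a continuum as its hyperspace of
nonblockers. Without local connectedness there are other examples, such as the
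circle of pseudo-arcs \cite{ELV} and those in \cite{CCCM} and \cite{IV}. These
examples contain indecomposable continua, which led Camargo and Ferreira to ask
the following \cite[Question~1.2]{CF}.

\begin{question}\label{question}
Is the simple closed curve the only hereditarily decomposable continuum $X$ for
which $\NBX$ is a continuum?
\end{question}

They answered it affirmatively for continua with the property of Kelley
\cite[Theorem~5.3]{CF}. Our purpose is to give a simpler proof of their
theorem, which is Theorem~\ref{main} below. We do not address
Question~\ref{question} for other continua.

The proof in \cite{CF} first partitions $X$ into minimal nonblockers, and then
transfers the hypotheses to the quotient space. A long analysis shows that the
quotient is aposyndetic, then semi-locally connected, then locally connected,
so that the theorem of \cite{ELV} applies to it. Finally, a theorem of
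Oversteegen and Tymchatyn \cite{OT} shows that the quotient map is one-to-one.

We keep the first step, in condensed form, and replace the rest by two short
arguments. The first is a category argument, which shows at once that the
minimal nonblockers are points (Lemma~\ref{dyer}). Thus no quotient space is
needed. The second is the main new idea: for a nonblocker $A$, the points $x$
such that $A\cup\{x\}$ is not a nonblocker form an open and closed subset of
the connected set $X\setminus A$. This implies that no subcontinuum separates
$X$ (Theorem~\ref{nosep}), and the theorem follows in a few lines. No result on
nonblockers is assumed, and neither aposyndesis nor the theorems of \cite{ELV}
and \cite{OT} are used.

\section{Preliminaries}

Throughout, $X$ is a \textit{continuum}, that is, a compact connected metric
space with at least one point. It is \textit{decomposable} if $X=P\cup Q$ for
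some proper subcontinua $P$ and $Q$; both then have nonempty interior. It is
\textit{hereditarily decomposable} if all its nondegenerate subcontinua are
decomposable. A subcontinuum $T$ is \textit{terminal} if every subcontinuum
that meets both $T$ and $X\setminus T$ contains $T$. A set is
\textit{connected by continua} if any two of its points lie in a continuum
contained in it.

We write $2^X$, $\mathcal{C}(X)$ and $\FX$ for the spaces of nonempty closed
subsets, subcontinua and singletons of $X$. All three are compact in the
Hausdorff metric. For an open set $U$, the conditions $A\subseteq U$ and
$A\cap U\neq\emptyset$ define open subsets of $2^X$. If $A_n\to A$ in $2^X$,
then $A$ is the set of limits of convergent sequences $(a_n)$ with
$a_n\in A_n$. The union of a compact subset of $2^X$ is compact. The continuum
$X$ has the \textit{property of Kelley} if, whenever
$x_n\to x\in L\in\mathcal{C}(X)$, there are $L_n\in\mathcal{C}(X)$ with
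$x_n\in L_n$ and $L_n\to L$.

For $U,S\subseteq X$, let $\kappa_U(S)$ be the union of the subcontinua of $U$
that meet $S$, and let $\kappa_U(x)=\kappa_U(\{x\})$. The sets $\kappa_U(x)$,
$x\in U$, are connected by continua and partition $U$. In this notation,
$$\NBX=\{A\in 2^X\setminus\{X\} : \kappa_{X\setminus A}(x)
\text{ is dense in $X$ for all } x\in X\setminus A\}.$$
The complement of a nonblocker contains a dense connected set. Hence
\emph{every nonblocker is nowhere dense and has connected complement}. In the
other direction, a set $A\in 2^X$ is a nonblocker if $X\setminus A$ is dense
and connected by continua.

Besides the Baire category theorem, we quote two classical results. The first
is boundary bumping \cite[Theorem~5.6 and Corollary~5.5]{Nadler}, and the
second is due to R.~L.~Moore \cite[Theorem~28.14]{Willard}.

\begin{theorem}\label{bump}
Let $Z$ be a continuum.
\begin{enumerate}
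\item[(1)] If $E$ is a nonempty proper subset of $Z$, then the closure of each
component of $E$ meets the boundary of $E$ in $Z$.
\item[(2)] If a proper subcontinuum $C$ of $Z$ lies in an open set $U$, then
$C\subsetneq C'\subseteq U$ for some continuum $C'$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{moore}
If $X$ is a nondegenerate continuum and $X\setminus\{a,b\}$ is disconnected for
all distinct $a,b\in X$, then $X$ is a simple closed curve.
\end{theorem}

The next lemma collects standard consequences of the property of Kelley. The
case $C=K$ of (2) is the result of Mac\'ias quoted in \cite[Theorem~2.6]{CF}.

\begin{lemma}\label{kelley}
Let $X$ have the property of Kelley, and let $U\subseteq X$ be open.
\begin{enumerate}
\item[(1)] If $V$ is open, then so is $\kappa_U(V)$.
\item[(2)] If $K\subseteq U$ is a continuum with nonempty interior, then each
compact set $C\subseteq\kappa_U(K)$ lies in the interior of a continuum
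contained in $U$.
\item[(3)] If a nonblocker $A$ misses a continuum $K$ with nonempty interior,
then each compact subset of $X\setminus A$ lies in the interior of a continuum
that misses $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $x_n\to x\in L$, where $L\subseteq U$ is a continuum meeting $V$. Take
continua $L_n\to L$ with $x_n\in L_n$. For large $n$, $L_n$ lies in $U$ and
meets $V$, so $x_n\in\kappa_U(V)$.

(2) Write $U$ as an increasing union of open sets $U_n\supseteq K$ with
$\Cl(U_n)\subseteq U$. The sets $G_n=\kappa_{U_n}(K)=\kappa_{U_n}(\Int(K))$ are
connected, are open by (1), and increase to $\kappa_U(K)$. Some $G_n$ contains
$C$, and $\Cl(G_n)$ is the required continuum.

(3) For $x\notin A$, the dense set $\kappa_{X\setminus A}(x)$ meets $K$. Thus
$\kappa_{X\setminus A}(K)=X\setminus A$, and (2) applies.
\end{proof}

\section{On the smallest nonblocker containing a point}

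The goal of this section is Theorem~\ref{points}: under the hypotheses of the
main theorem, all singletons are nonblockers. Up to
Proposition~\ref{partition} we follow the ideas of \cite[Section~3]{CF}. We
begin with \cite[Lemma~3.1]{CF}.

\begin{lemma}\label{avoid}
If $X$ is decomposable and has the property of Kelley, then every proper
subcontinuum $L$ of $X$ misses some nonblocker.
\end{lemma}

\begin{proof}
There is a proper subcontinuum $K_1\supseteq L$ with nonempty interior. Indeed,
if $L$ is nowhere dense, take its union with a proper subcontinuum that has
nonempty interior and meets $L$; one exists because $X$ is decomposable.

Let $V_1,V_2,\ldots$ be a base of nonempty open sets. Given a proper
subcontinuum $K_n\supseteq K_1$, Lemma~\ref{kelley}(2), with $U$ the complement
of a point outside $K_n$, gives a proper subcontinuum $W$ with
$K_n\subseteq\Int(W)$. Let $K_{n+1}$ be $W$ if $W$ meets $V_n$, and the
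component of $X\setminus V_n$ containing $W$ otherwise. Then $K_{n+1}$ is a
proper subcontinuum, and it meets $\Cl(V_n)$ by Theorem~\ref{bump}(1). The set
$G=\bigcup_nK_n=\bigcup_n\Int(K_n)$ is therefore open, dense and connected by
continua, and $G\neq X$ by compactness. So $X\setminus G$ is a nonblocker that
misses $L$.
\end{proof}

Let $Y$ be the union of all nonblockers of $X$. For $x\in Y$, put
$$\pi(x)=\{x\}\cup\{y\in X\setminus\{x\} : \kappa_{X\setminus\{x\}}(y)
\text{ is not dense in }X\}.$$
The next lemma identifies $\pi$ with the function introduced by Piceno
\cite{Piceno}; compare \cite[Proposition~3.4 and Theorem~3.6]{CF} and
\cite[Section~3]{PV}.

\begin{lemma}\label{pi}
Let $X$ have the property of Kelley, and let $x\in Y$.
\begin{enumerate}
\item[(1)] Every subcontinuum of $X\setminus\{x\}$ that meets $\pi(x)$ lies in
$\pi(x)$.
\item[(2)] $\pi(x)$ is the smallest nonblocker containing $x$, and it is
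connected.
\item[(3)] If $\NBX$ is compact, then $\pi\colon Y\to\mathcal{C}(X)$ is
continuous.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) All points $y$ of such a continuum have the same set
$\kappa_{X\setminus\{x\}}(y)$.

(2) Let $A$ be any nonblocker containing $x$. A set
$\kappa_{X\setminus\{x\}}(y)$ is dense if and only if it meets the open set
$X\setminus A$, since with any $z\notin A$ it contains
$\kappa_{X\setminus A}(z)$. Hence
$$X\setminus\pi(x)=\kappa_{X\setminus\{x\}}(X\setminus A).$$
So $\pi(x)\subseteq A$, and $\pi(x)$ is closed by Lemma~\ref{kelley}(1). For
$y\notin\pi(x)$, part (1) shows that $\kappa_{X\setminus\pi(x)}(y)$ equals the
dense set $\kappa_{X\setminus\{x\}}(y)$. Thus $\pi(x)$ is a nonblocker. A
component of $\pi(x)$ not containing $x$ could be enlarged to a continuum in
$X\setminus\{x\}$ by Theorem~\ref{bump}(2), contrary to (1). So $\pi(x)$ is
connected.

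(3) By compactness, it suffices to show that $A=\pi(x)$ whenever $x_n\to x$ in
$Y$ and $\pi(x_n)\to A\in\NBX$. Since $x\in A$, we have $\pi(x)\subseteq A$.
Suppose that $y\in A\setminus\pi(x)$. By the displayed formula, $y$ lies in a
continuum $L\not\subseteq A$ with $x\notin L$. Take $y_n\in\pi(x_n)$ with
$y_n\to y$, and continua $L_n\to L$ with $y_n\in L_n$. For large $n$ we have
$x_n\notin L_n$, so $L_n\subseteq\pi(x_n)$ by (1). In the limit
$L\subseteq A$, a contradiction.
\end{proof}

\begin{proposition}\label{partition}
Let $X$ be decomposable with the property of Kelley, and let $\NBX$ be a
continuum. Then $Y=X$, and $\{\pi(x):x\in X\}$ is a partition of $X$ into
terminal continua.
\end{proposition}

\begin{proof}
Let $N=\{x\in Y : \pi(y)=\pi(x)\text{ for all }y\in\pi(x)\}$. Note that
$\pi(x)\subseteq N$ for $x\in N$. The intersection of a chain of nonblockers is
a limit of members of the chain, so it is a nonblocker. By Zorn's lemma, each
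nonblocker contains a minimal one $T$. Then $\pi(y)=T$ for all $y\in T$, so
$T\subseteq N$. Thus \emph{$N$ meets every nonblocker}.

The set $N$ is closed. Indeed, let $x_n\in N$ converge to $x$, which lies in
the compact set $Y$, and let $y\in\pi(x)=\lim\pi(x_n)$. Taking
$y_n\in\pi(x_n)$ with $y_n\to y$, we get
$\pi(y)=\lim\pi(y_n)=\lim\pi(x_n)=\pi(x)$.

Suppose that $N$ is the union of disjoint nonempty closed sets $N_1$ and $N_2$.
Since $\pi(x)$ is connected, $\pi(x)\subseteq N_i$ for $x\in N_i$. So the
nonblockers that meet $N_1$ form a nonempty proper closed subset of $\NBX$.
This subset is also open. To see this, let $A_n\to A$ in $\NBX$, let
$x\in A\cap N_1$, and take $x_n\in A_n$ with $x_n\to x$. Then
$\pi(x_n)\to\pi(x)\subseteq N_1$. For large $n$ the nonblocker
$\pi(x_n)\subseteq A_n$ misses $N_2$, and hence meets $N_1$. This contradicts
the connectedness of $\NBX$.

So $N$ is a continuum meeting every nonblocker, and $N=X$ by
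Lemma~\ref{avoid}. Hence $Y=X$ and the sets $\pi(x)$ partition $X$. If a
continuum meets $\pi(x)$ and omits a point $y\in\pi(x)$, then it lies in
$\pi(y)=\pi(x)$ by Lemma~\ref{pi}(1). Thus $\pi(x)$ is terminal.
\end{proof}

The next lemma is a variant of a theorem of Dyer \cite{Dyer} on continuous
collections of decomposable continua; see also \cite{Kras}. We claim no novelty
for the statement. For terminal continua it has a quick direct proof.

\begin{lemma}\label{dyer}
Let $X$ be hereditarily decomposable, and let $\mathcal{N}$ be a nondegenerate
subcontinuum of $\mathcal{C}(X)$ whose members are terminal and pairwise
disjoint. Then $\mathcal{N}\subseteq\FX$.
\end{lemma}

\begin{proof}
For $U$ and $V$ in a fixed countable base of $X$, let $\mathcal{E}(U,V)$ be the
set of all $T\in\mathcal{N}$ such that
\begin{enumerate}
\item[(a)] $T$ meets both $U$ and $V$, and
\item[(b)] $T\cap U\subseteq P_T\subseteq X\setminus V$ for some continuum
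$P_T$.
\end{enumerate}
Condition (a) is open. Condition (b) is closed: if $T_n\to T$ and each $T_n$
satisfies (b), then any subsequential limit of the continua $P_{T_n}$ contains
$T\cap U$ and misses $V$. So $\mathcal{E}(U,V)$ is an $F_\sigma$ subset of
$\mathcal{N}$. Every nondegenerate $T\in\mathcal{N}$ belongs to some
$\mathcal{E}(U,V)$: write $T=P\cup Q$ with $P,Q$ proper subcontinua of $T$,
choose $U$ and $V$ meeting $T$ with $U\cap Q=V\cap P=\emptyset$, and take
$P_T=P$.

Suppose that the open set $\mathcal{N}\setminus\FX$ is nonempty. By the Baire
category theorem, some $\mathcal{E}(U,V)$ has nonempty interior in
$\mathcal{N}$. By Theorem~\ref{bump}(2), it contains a nondegenerate continuum
$\mathcal{L}$. Choose $P_T$ for each $T\in\mathcal{L}$, and put
$$Z=\Cl\Big(\bigcup_{T\in\mathcal{L}}P_T\Big)\subseteq X\setminus V.$$
We check that $Z$ is connected. Let $Z=Z_1\cup Z_2$ with $Z_1,Z_2$ closed and
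disjoint. Each $P_T$ lies in one of them, so the two families
$\{T\in\mathcal{L}:T\cap U\subseteq Z_i\}$ cover $\mathcal{L}$. They are
disjoint by (a), and closed because $U\setminus Z_i$ is open. Hence one of
them, say the first, is $\mathcal{L}$. Then every $P_T$ lies in $Z_1$, and
$Z_2=\emptyset$.

The continuum $Z$ meets every member of $\mathcal{L}$, and so it meets two
disjoint members $T$ and $T'$. As $T$ is terminal,
$T\subseteq Z\subseteq X\setminus V$, contrary to (a).
\end{proof}

\begin{theorem}\label{points}
Let $X$ be hereditarily decomposable with the property of Kelley. If $\NBX$ is
a continuum, then $\FX\subseteq\NBX$.
\end{theorem}

\begin{proof}
Since $X$ has a nonblocker, it is nondegenerate, and hence decomposable. By
Proposition~\ref{partition} and Lemma~\ref{pi}(3),
$\mathcal{N}=\{\pi(x):x\in X\}$ is a subcontinuum of $\mathcal{C}(X)$ whose
members are terminal and pairwise disjoint. It is nondegenerate because its
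members are proper subsets that cover $X$. By Lemma~\ref{dyer},
$\{x\}=\pi(x)\in\NBX$ for every $x\in X$.
\end{proof}

\section{On adding a point to a nonblocker}

In this section we study when a nonblocker can be enlarged by one point, and
deduce Theorem~\ref{nosep}. The connectedness of $\NBX$ is no longer needed.
Arguments like the following one appear in \cite[Section~5]{CMO} and
\cite[Lemma~4.3]{CF}.

\begin{lemma}\label{union}
Let $W$ be a subcontinuum of $X$, and let $A,B\subseteq X\setminus W$ be
nonblockers. If no component of $X\setminus W$ meets both $A$ and $B$, then
$A\cup B$ is a nonblocker.
\end{lemma}

\begin{proof}
Since $A\cup B$ is nowhere dense, it suffices to join each
$x\notin A\cup B\cup W$ to $W$ by a continuum that misses $A\cup B$. Let $C$ be
the component of $x$ in $X\setminus W$. By symmetry, assume that $C$ misses
$B$. Then the closed set $C\cup W$ misses $B$, so $C$ is not dense. As $A$ is a
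nonblocker, $x$ lies in a continuum $L\subseteq X\setminus A$ with
$L\not\subseteq C$, and $L$ must meet $W$. By Theorem~\ref{bump}(1) in $L$, the
closure of the component of $x$ in $L\setminus W$ meets $W$. This continuum
lies in $L\cap(C\cup W)$, so it misses $A\cup B$.
\end{proof}

For a nonblocker $A$, define
$$D(A)=\{x\in X : A\cup\{x\}\notin\NBX\}.$$

\begin{lemma}\label{D}
Suppose that $\NBX$ is compact and contains $\FX$.
\begin{enumerate}
\item[(1)] For each nonblocker $A$, $D(A)$ is an open subset of
$X\setminus A$.
\item[(2)] Each nonempty open set $G$ contains a finite nonblocker $A$ with
$D(A)\cap G\neq\emptyset$.
\item[(3)] If a continuum $W$ misses a nonblocker $A$, then every component of
$X\setminus W$ that meets $D(A)$ also meets $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $x\mapsto A\cup\{x\}$ is continuous and $\NBX$ is closed
in $2^X$. If (2) failed, then by induction all nonempty finite subsets of $G$
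would be nonblockers. So would $\Cl(G)$, which is a limit of such sets; but
nonblockers are nowhere dense. Part (3) is Lemma~\ref{union} with $B$ a
singleton.
\end{proof}

\begin{proposition}\label{colocal}
Let $X$ be decomposable with the property of Kelley, and suppose that $\NBX$ is
compact and contains $\FX$. If a nonblocker $B$ lies in an open set $O$, then
$B\subseteq X\setminus W\subseteq O$ for some continuum $W$.
\end{proposition}

\begin{proof}
By Lemma~\ref{kelley}(3), applied to the compact set $X\setminus O$, it
suffices to find a continuum with nonempty interior that misses $B$.

Take a proper subcontinuum $M$ with nonempty interior and, as $B$ is nowhere
dense, a point $p\notin M\cup B$. Lemma~\ref{kelley}(3), for the nonblocker
$\{p\}$, gives a proper subcontinuum $H$ with $B\subseteq\Int(H)$. By
Lemma~\ref{D}, there is a finite nonblocker $A\subseteq X\setminus H$ such that
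$D(A)\setminus H$ is nonempty, open, and covered by the finitely many
components of $X\setminus H$ that meet $A$. The closure of one of these
components has nonempty interior, and it misses $\Int(H)\supseteq B$.
\end{proof}

\begin{theorem}\label{nosep}
Let $X$ be decomposable with the property of Kelley, and suppose that $\NBX$ is
compact and contains $\FX$. Then $X\setminus W$ is connected for every proper
subcontinuum $W$ of $X$.
\end{theorem}

\begin{proof}
Suppose that $X\setminus W$ is the union of disjoint nonempty open sets $G$ and
$G'$. By Lemma~\ref{D}, there is a nonblocker $A\subseteq G$ such that $D(A)$
is a nonempty open subset of $X\setminus A$ that misses $G'$. We show that
$D(A)$ is also closed in $X\setminus A$, which contradicts the connectedness of
$X\setminus A$.

Let $x\notin A\cup D(A)$, and take disjoint open sets $O_1\supseteq A$ and
$O_2\ni x$. Since $A\cup\{x\}$ is a nonblocker, Proposition~\ref{colocal} gives
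a continuum $H$ with
$$A\cup\{x\}\subseteq X\setminus H\subseteq O_1\cup O_2.$$
A component of $X\setminus H$ that meets $O_2$ lies in $O_2$, and so misses
$A$. By Lemma~\ref{D}(3), the neighborhood $O_2\setminus H$ of $x$ misses
$D(A)$.
\end{proof}

\section{Characterizations of the simple closed curve}

Our first characterization is \cite[Theorem~5.1]{CF}, except that $\NBX$ is
only required to be compact. The second is the main theorem of \cite{CF}.

\begin{theorem}\label{circle}
A decomposable continuum $X$ with the property of Kelley is a simple closed
curve if and only if $\NBX$ is compact and contains $\FX$. In that case
$\NBX=\FX$.
\end{theorem}

\begin{proof}
In a simple closed curve every singleton is a nonblocker, and no set with two
or more points has a dense connected complement. So $\NBX=\FX$.

Conversely, suppose that $\NBX$ is compact and contains $\FX$. By
Proposition~\ref{colocal}, each point has arbitrarily small neighborhoods of
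the form $X\setminus W$ with $W$ a continuum. These are connected by
Theorem~\ref{nosep}.

Suppose that $U=X\setminus\{a,b\}$ is connected for some $a\neq b$. Each point
of $U$ has a connected neighborhood whose closure lies in $U$, so the sets
$\kappa_U(x)$ are open. Since they partition $U$, the dense set $U$ is
connected by continua, and $\{a,b\}$ is a nonblocker. Apply
Proposition~\ref{colocal} to it, with $O$ a union of disjoint open
neighborhoods of $a$ and $b$. This gives a continuum with disconnected
complement, contrary to Theorem~\ref{nosep}. So every pair of points separates
$X$, and Theorem~\ref{moore} applies.
\end{proof}

\begin{theorem}[Camargo and Ferreira]\label{main}
A hereditarily decomposable continuum $X$ with the property of Kelley is a
simple closed curve if and only if $\NBX$ is a continuum.
\end{theorem}

\begin{proof}
If $\NBX$ is a continuum, then $X$ is nondegenerate, hence decomposable, and
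$\FX\subseteq\NBX$ by Theorem~\ref{points}. By Theorem~\ref{circle}, $X$ is a
simple closed curve. If $X$ is a simple closed curve, then $\NBX=\FX$ is
homeomorphic to $X$, and so is a continuum.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CCCM} J. Camargo, F. Capul\'in, E. Casta\~neda-Alvarado and D. Maya,
\textit{Continua whose hyperspace of nonblockers of $\mathcal{F}_1(X)$ is a
continuum}, Topology Appl. 262 (2019), 30--40.

\bibitem{CF} J. Camargo and M. Ferreira, \textit{Nonblockers for hereditarily
decomposable continua with the property of Kelley}, arXiv:2204.09645 (2022).

\bibitem{CMO} J. Camargo, D. Maya and L. Ortiz, \textit{The hyperspace of
nonblockers of $\mathcal{F}_1(X)$}, Topology Appl. 251 (2019), 70--81.

\bibitem{Dyer} E. Dyer, \textit{Irreducibility of the sum of the elements of a
continuous collection of continua}, Duke Math. J. 20 (1953), 589--592.

\bibitem{ELV} R. Escobedo, M. de J. L\'opez and H. Villanueva,
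\textit{Nonblockers in hyperspaces}, Topology Appl. 159 (2012), 3614--3618.

\bibitem{IK} A. Illanes and P. Krupski, \textit{Blockers in hyperspaces},
Topology Appl. 158 (2011), 653--659.

\bibitem{IV} A. Illanes and B. Vejnar, \textit{The hyperspace of non-blockers
of singletons, all the possible examples}, arXiv:2212.07077 (2022).

\bibitem{Kras} J. Krasinkiewicz, \textit{On two theorems of Dyer}, Colloq.
Math. 50 (1986), 201--208.

\bibitem{Nadler} S. B. Nadler, Jr., \textit{Continuum Theory: An Introduction},
Marcel Dekker, New York, 1992.

\bibitem{OT} L. G. Oversteegen and E. D. Tymchatyn, \textit{Subcontinua with
degenerate tranches in hereditarily decomposable continua}, Trans. Amer. Math.
Soc. 278 (1983), 717--724.

\bibitem{Piceno} C. Piceno, \textit{Nonblockers in homogeneous continua},
Topology Appl. 249 (2018), 127--134.

\bibitem{PV} C. Piceno and H. Villanueva, \textit{Minima nonblockers and
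blocked sets of a continuum}, arXiv:2306.08897 (2023).

\bibitem{Willard} S. Willard, \textit{General Topology}, Addison-Wesley,
Reading, MA, 1970.

\end{thebibliography}

\end{document}
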